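\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Str}{\mathsf{Str}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sp}{Sp}

\title[Dirac operators in thin waveguides]{A short proof of the eigenvalue asymptotics for Dirac operators in thin waveguides}
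\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borrelli, Kerraoui and Ourmi\`eres-Bonafos showed that the eigenvalues of the infinite mass Dirac operator in a thin planar waveguide of curvature $\kappa$ are governed by the Schr\"odinger operator
\[
	\cL_e=-\frac{d^2}{ds^2}-\frac{\kappa^2}{\pi^2}.
\]
We give a short proof of their theorem, with the same hypotheses and the same remainder. The square of the Dirac operator is bounded from below by discarding its longitudinal part, and it is computed on the lowest transverse mode. A resolvent identity then gives norm-resolvent convergence of the renormalized square, hence both eigenvalue bounds at once.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
Bending a planar strip creates bound states for the Dirichlet Laplacian, as Exner and \v{S}eba discovered \cite{ES}. When the strip is thin, these states are described by the operator $-\frac{d^2}{ds^2}-\frac{\kappa^2}{4}$, where $\kappa$ is the curvature of the base curve \cite{DE}.
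\smallskip

The corresponding Dirac operator with infinite mass boundary conditions was studied by Borrelli, Briet, Krej\v{c}i\v{r}\'ik and Ourmi\`eres-Bonafos \cite{BBKO}. Borrelli, Kerraoui and Ourmi\`eres-Bonafos \cite{BKO} then found the asymptotics of its eigenvalues in thin strips, stated as Theorem~\ref{thm:main} below; see \cite{Ker} for closed curves. They enclose the quadratic form of the square, taken from \cite{BBKO}, between two comparison forms, and prove an upper and a lower bound separately. For the lower bound, the covariant derivative of an arbitrary function is split along the transverse modes. This produces three coupling terms, which are absorbed by means of commutators, an integration by parts and weighted inequalities. A second proof, for smooth curves and with remainder $o(\eps)$, is due to Le Treust, Ourmi\`eres-Bonafos and Raymond \cite{LOR}. It uses pseudodifferential operators with operator-valued symbols and a Grushin problem.
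\smallskip

The proof given here needs no comparison forms, no absorption of coupling terms and no microlocal analysis. Let $\cB$ be the suitably shifted square, $V$ the embedding onto the lowest transverse mode, $\Pi^\perp$ the projector onto the other modes, and $\cL$ the effective operator. We check that
\[
	\cB\geq 1+\eps^{-2}\Pi^\perp
	\qquad\text{and}\qquad
	(\cB V-V\cL)\cL^{-1}=\Pi^\perp\cO(1)+\cO(\eps).
\]
The first relation is the only estimate on arbitrary functions, and it is crude: all longitudinal derivatives are thrown away. The second is a computation on functions with separated variables. By the first, $\cB^{-1}\Pi^\perp=\cO(\eps)$, so multiplying the second by $\cB^{-1}$ gives $\cB^{-1}=V\cL^{-1}V^*+\cO(\eps)$. The theorem follows from this.
\smallskip

Several ingredients are borrowed. Passing to the square, using its lowest transverse mode and removing a first order term by a gauge transform all come from \cite{BKO}. The supersymmetric structure of the transverse operator is pointed out in \cite{LOR}. Deducing convergence from a stability bound and a consistency estimate is a classical principle. Resolvent methods for dimensional reduction are developed in general by Krej\v{c}i\v{r}\'ik, Raymond, Royer and Siegl \cite{KRRS}, who also apply the min-max principle to resolvents, as we do in \S\ref{sec:end}. The only facts about the model that we quote are its self-adjointness, its essential spectrum and its expression in tubular coordinates, all from \cite{BBKO}.

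\subsection{Main result}
Let $\Gamma$ be a planar curve of class $C^4$, parametrized by arc length by $\gamma:\R\to\R^2$. Complete $\gamma'$ to a positive orthonormal frame $(\gamma',\nu)$ and put $\kappa:=\gamma''\cdot\nu$. The waveguide is $\Omega_\eps:=\Phi_\eps(\Str)$, where
\[
	\Str:=\R\times(-1,1),\qquad \Phi_\eps(s,t):=\gamma(s)+\eps t\nu(s).
\]
The hypotheses are those of \cite{BKO}:
\begin{enumerate}[label=(\Alph*)]
	\item $\kappa(s)\to0$ as $|s|\to\infty$,
	\item $\kappa'$ and $\kappa''$ are bounded,
	\item $\Phi_\eps$ is injective for the widths considered.
\end{enumerate}
We write $K:=\|\kappa\|_{L^\infty(\R)}$ and always take $0<\eps<1$ with $2\eps K<1$. Fix a mass $m\geq0$. With the Pauli matrices
\[
	\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
	\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
	\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
and the outer unit normal $(n_1,n_2)$ of $\Omega_\eps$, the Dirac operator is
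\begin{gather*}
	\cD_\Gamma(\eps):=-i\sigma_1\partial_1-i\sigma_2\partial_2+m\sigma_3,\\
	\dom\cD_\Gamma(\eps):=\{\psi\in H^1(\Omega_\eps,\C^2): -i\sigma_3(n_1\sigma_1+n_2\sigma_2)\psi=\psi\text{ on }\partial\Omega_\eps\}.
\end{gather*}
For $\rho\geq0$ put $E_1(\rho):=\sqrt{\rho^2+k_1(\rho)^2}$, where $k_1(\rho)$ is the solution in $[\frac\pi4,\frac\pi2)$ of
\begin{equation}\label{eq:root}
	k\cos(2k)+\rho\sin(2k)=0.
\end{equation}
According to \cite[Thm.~2]{BBKO}, $\cD_\Gamma(\eps)$ is self-adjoint and
\begin{equation}\label{eq:ess}
	\Sp_{ess}(\cD_\Gamma(\eps))=\{\lambda\in\R:|\lambda|\geq \eps^{-1}E_1(m\eps)\}.
\end{equation}

\begin{defin}
Let $X$ be a self-adjoint operator, bounded from below, with quadratic form $q$. Its min-max values are
\[
	\mu_n(X):=\inf_{\substack{F\subset\dom q\\ \dim F=n}}\ \sup_{u\in F,\ \|u\|=1}q[u],\qquad n\in\N=\{1,2,\dots\}.
\]
\end{defin}

By the min-max principle \cite[\S4.5]{Dav}, this sequence lists the eigenvalues of $X$ below $\inf\Sp_{ess}(X)$, in increasing order and with multiplicity. If there are only finitely many, the remaining terms equal $\inf\Sp_{ess}(X)$.

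Let $\cL_e:=-\frac{d^2}{ds^2}-\frac{\kappa^2}{\pi^2}$ with domain $H^2(\R)$, and let $J\leq\infty$ be the number of indices $n$ with $\mu_n(\cL_e)<0$.

\begin{thm}[\cite{BKO}]\label{thm:main}
Suppose that $J\geq1$ and let $j\in\N$, $j\leq J$. For all sufficiently small $\eps$, the operator $\cD_\Gamma(\eps)$ has at least $j$ positive discrete eigenvalues, counted with multiplicity. In particular its discrete spectrum is not empty. The $j$-th of these eigenvalues satisfies
\begin{equation}\label{eq:main}
	\lambda_j(\cD_\Gamma(\eps))=\frac{E_1(m\eps)}{\eps}+\frac2\pi\mu_j(\cL_e)\,\eps+\cO(\eps^2).
\end{equation}
\end{thm}

Here and below, the constants in $\cO(\cdot)$ depend only on $\Gamma$ and $m$. In particular, the one in \eqref{eq:main} does not depend on $j$.

\section{Preliminaries}
We introduce a longitudinal operator in \S\ref{sec:eff} and a transverse one in \S\ref{sec:trans}, and we square the Dirac operator in \S\ref{sec:square}. Norms without a subscript are $L^2$-norms or the corresponding operator norms. For a real function $w$ on $\R$ or on $\Str$, bounded together with $\partial_sw$, we use the operator
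\[
	D_w:=-i\Big(w\,\partial_s+\tfrac12(\partial_sw)\Big),
\]
which is symmetric on $H^1$. We also set $M:=1+K^2$.

\subsection{The effective operator}\label{sec:eff}
The operator $\cL_e$ will appear in the form
\[
	\cL:=-\partial_s^2-\frac2\pi\sigma_1D_\kappa+M,\qquad\dom\cL:=H^2(\R,\C^2).
\]

\begin{prop}\label{prop:eff}
The operator $\cL$ is self-adjoint, $\cL^{-1}$ is bounded from $L^2$ to $H^2$, and
\[
	\mu_{2j-1}(\cL)=\mu_{2j}(\cL)=\mu_j(\cL_e)+M\in[1,M]\qquad\text{for all }j\in\N.
\]
\end{prop}

\begin{proof}
Multiplication by $U(s):=\exp\big(\frac i\pi\sigma_1\int_0^s\kappa\big)$ is unitary on $L^2$ and is an isomorphism of $H^2$. Completing the square gives
\[
	\cL-M=\Big(-i\partial_s-\frac\kappa\pi\sigma_1\Big)^2-\frac{\kappa^2}{\pi^2}=U(\cL_e\oplus\cL_e)U^*.
\]
Since $-K^2\leq\cL_e\leq-\partial_s^2$, we have $-K^2\leq\mu_j(\cL_e)\leq0$, and the claims follow.
\end{proof}

\subsection{The transverse Dirac operator}\label{sec:trans}
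For $\rho\geq0$, let $A:=\partial_t+\rho$ act on the functions of $H^1(-1,1)$ that vanish at $-1$. It is closed, and its adjoint is $A^*=-\partial_t+\rho$ on those that vanish at $1$. Hence
\[
	\cT:=i\sigma_2\partial_t+\rho\sigma_1=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}
\]
is self-adjoint on $\{\phi\in H^1((-1,1),\C^2):\phi_1(1)=\phi_2(-1)=0\}$. Let $\chi$ be the function $\sin(k_1(\rho)(1+t))$ divided by its norm in $L^2(-1,1)$, and put
\[
	\alpha(\rho):=\int_{-1}^1\chi(t)\chi(-t)\,dt.
\]

\begin{prop}\label{prop:trans}
The operator $\cT^2$ has compact resolvent, and:
\begin{enumerate}
	\item\label{it:gap} its lowest eigenvalue is $E_1(\rho)^2$, with eigenspace spanned by $(\chi(-t),0)^\top$ and $(0,\chi(t))^\top$, and its other eigenvalues exceed $E_1(\rho)^2+1$;
	\item\label{it:alpha} $k_1(\rho)=\frac\pi4+\cO(\rho)$ and $\alpha(\rho)=\frac2\pi+\cO(\rho)$.
\end{enumerate}
\end{prop}

\begin{proof}
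We have $\cT^2=AA^*\oplus A^*A$, and the reflection $t\mapsto-t$ exchanges the two summands. Now $A^*A-\rho^2$ is the Sturm--Liouville operator $-\partial_t^2$ with the conditions $v(-1)=0$ and $v'(1)+\rho v(1)=0$. It has compact resolvent, and it is positive because $\rho\geq0$. Its eigenfunctions are therefore $\sin(k(1+t))$, with eigenvalue $k^2$, where $k>0$ solves \eqref{eq:root}. That equation means
\[
	2k-\arctan(\rho/k)=(p-\tfrac12)\pi\quad\text{for some }p\in\N.
\]
The left side increases with $k$, so there is one root $k_p$ for each $p$, and $(2p-1)\frac\pi4\leq k_p<p\frac\pi2$. Thus $k_2^2-k_1^2>\frac{5\pi^2}{16}>1$, which proves \eqref{it:gap}.

The same equation gives $0\leq k_1-\frac\pi4\leq\frac{\rho}{2k_1}\leq\frac2\pi\rho$. Finally, $\alpha$ is a smooth function of $k_1\in[\frac\pi4,\frac\pi2]$. At $k_1=\frac\pi4$ we have $\chi(t)\chi(-t)=\frac12\cos\frac{\pi t}2$, whose integral is $\frac2\pi$.
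\end{proof}

From now on $\rho:=m\eps$ and $E:=E_1(m\eps)$, and $\cT$ acts in the variable $t$ on functions on $\Str$. We define an isometry $V:L^2(\R,\C^2)\to L^2(\Str,\C^2)$ and an orthogonal projector $\Pi^\perp$ by
\[
	(Vf)(s,t):=\begin{pmatrix}f_1(s)\chi(-t)\\ f_2(s)\chi(t)\end{pmatrix},\qquad\Pi^\perp:=1-VV^*.
\]
Proposition~\ref{prop:trans}\,\eqref{it:gap} and the identity $V^*\sigma_1V=\alpha(\rho)\sigma_1$ give
\begin{equation}\label{eq:V}
	\cT^2V=E^2V,\qquad \cT^2\geq E^2+\Pi^\perp,\qquad \sigma_1V=\alpha(\rho)V\sigma_1+\Pi^\perp\sigma_1V.
\end{equation}

\subsection{The square of the operator}\label{sec:square}
Put
\[
	h(s,t):=\frac1{1-\eps t\kappa(s)}\in(0,2),\qquad P:=D_h,\qquad Q:=D_{\kappa h^2}.
\]
Passing to tubular coordinates and to the moving frame shows \cite[Prop.~3]{BBKO} that $\cD_\Gamma(\eps)$ is unitarily equivalent to $\sigma_1P-i\eps^{-1}\sigma_2\partial_t+m\sigma_3$, acting in $L^2(\Str,\C^2)$ on the $H^1$-functions with $v_2(\cdot,\pm1)=\mp v_1(\cdot,\pm1)$. We conjugate by the constant unitary matrix $(\sigma_1+\sigma_3)/\sqrt2$, which exchanges $\sigma_1$ and $\sigma_3$ and changes the sign of $\sigma_2$. The boundary conditions decouple, and $\cD_\Gamma(\eps)$ becomes
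\[
	\cE:=\sigma_3P+\eps^{-1}\cT,\qquad\dom\cE=\{u\in H^1(\Str,\C^2):u_1(\cdot,1)=u_2(\cdot,-1)=0\}.
\]
Let $\cC$ be the linear span of the products $f(s)\phi(t)$, where $f\in H^2(\R)$ and $\phi$ is an eigenfunction of $\cT^2$. The following identity replaces the formula for the quadratic form used in \cite{BKO}.

\begin{prop}\label{prop:square}
The space $\cC$ is $H^1$-dense in $\dom\cE$ and contained in $\dom\cE^2$. On $\cC$,
\begin{equation}\label{eq:square}
	\cE^2=P^2-\sigma_1Q+\eps^{-2}\cT^2.
\end{equation}
\end{prop}

\begin{proof}
The spectral projectors of $\cT^2$ on $[0,N]$ commute with $\partial_s$ and with $\cT$. Applied to $u\in\dom\cE$, they give functions $u_N$ such that $u_N\to u$, $\partial_su_N\to\partial_su$ and $\cT u_N\to\cT u$ in $L^2$. Thus $u_N\to u$ in $H^1$. Each $u_N$ is a finite sum of products $f(s)\phi(t)$ with $f\in H^1(\R)$, and $H^2(\R)$ is dense in $H^1(\R)$. This proves the density.

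Let $u\in\cC$. Then $\cT u\in\cC$. Moreover $\sigma_3Pu\in\dom\cE$, because $P$ is scalar and differentiates only in $s$, and $h$ has bounded derivatives up to order two. Hence $u\in\dom\cE^2$. Since $\partial_th=\eps\kappa h^2$, we have $\partial_tP-P\partial_t=\eps Q$. As $\sigma_3$ anticommutes with $\cT$, the mixed term in $\cE^2$ is
\[
	\eps^{-1}\sigma_3(P\cT-\cT P)=-i\sigma_3\sigma_2Q=-\sigma_1Q.\qedhere
\]
\end{proof}

\section{Proof of the main result}
We work with the self-adjoint operator
\[
	\cB:=\cE^2-\eps^{-2}E^2+M.
\]
We bound it from below in \S\ref{sec:lower}, compare its inverse with $\cL^{-1}$ in \S\ref{sec:res}, and read off the eigenvalues in \S\ref{sec:end}.

\subsection{A lower bound}\label{sec:lower}

\begin{prop}\label{prop:lower}
We have $\cB\geq1+\eps^{-2}\Pi^\perp$. Consequently $\|\cB^{-1}\|\leq1$ and $\|\cB^{-1}\Pi^\perp\|\leq\eps$.
\end{prop}

\begin{proof}
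Let $u\in\cC$. The difference $Q-\kappa hP$ is multiplication by a purely imaginary function, and $|\kappa h|\leq2K$. Therefore
\[
	\operatorname{Re}\langle\sigma_1Qu,u\rangle=\operatorname{Re}\langle Pu,\kappa h\sigma_1u\rangle\leq\|Pu\|^2+K^2\|u\|^2,
\]
and \eqref{eq:square} gives
\[
	\|\cE u\|^2\geq\eps^{-2}\|\cT u\|^2-K^2\|u\|^2.
\]
This extends to $\dom\cE$ by density, and the first claim follows from \eqref{eq:V}. In particular $\|\cB^{-1}\|\leq1$. For $u=\cB^{-1}v$ we get $\eps^{-2}\|\Pi^\perp u\|^2\leq\langle v,u\rangle\leq\|v\|^2$. So $\Pi^\perp\cB^{-1}$ and its adjoint have norm at most $\eps$.
\end{proof}

\subsection{A resolvent estimate}\label{sec:res}

\begin{prop}\label{prop:res}
We have $\|\cB^{-1}-V\cL^{-1}V^*\|=\cO(\eps)$.
\end{prop}

\begin{proof}
Let $f\in H^2(\R,\C^2)$. Then $Vf\in\cC$, and \eqref{eq:V} and \eqref{eq:square} give $\cB Vf=(P^2-\sigma_1Q+M)Vf$. The functions $h-1$, $\partial_sh$ and $\partial_s^2h$ are $\cO(\eps)$ uniformly on $\Str$, because $\kappa$, $\kappa'$ and $\kappa''$ are bounded. Hence $P^2+\partial_s^2$ and $Q-D_\kappa$ are differential operators in $s$, of order at most two, with coefficients $\cO(\eps)$. With remainders measured in $L^2$, it follows that
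\begin{align*}
	\cB Vf&=V(-f''+Mf)-\sigma_1VD_\kappa f+\cO(\eps\|f\|_{H^2})\\
	&=V\cL f-\Pi^\perp\sigma_1VD_\kappa f+\cO(\eps\|f\|_{H^2}).
\end{align*}
The second line uses the last identity of \eqref{eq:V} and $\alpha(m\eps)=\frac2\pi+\cO(\eps)$. Since $\cL^{-1}:L^2\to H^2$ is bounded and independent of $\eps$, we obtain, in operator norm,
\[
	(\cB V-V\cL)\cL^{-1}=\Pi^\perp\cO(1)+\cO(\eps).
\]
Finally, $VV^*+\Pi^\perp=1$ yields the identity
\[
	\cB^{-1}-V\cL^{-1}V^*=\cB^{-1}\Pi^\perp-\cB^{-1}(\cB V-V\cL)\cL^{-1}V^*.
\]
Both terms on the right are $\cO(\eps)$ by Proposition~\ref{prop:lower}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}
By their definition, the min-max values of bounded self-adjoint operators satisfy $|\mu_n(X)-\mu_n(Y)|\leq\|X-Y\|$. Take $X=-\cB^{-1}$ and $Y=-V\cL^{-1}V^*$, which is unitarily equivalent to $(-\cL^{-1})\oplus0$. By the spectral theorem and the min-max principle, their $n$-th min-max values are $-1/\mu_n(\cB)$ and $-1/\mu_n(\cL)$. Proposition~\ref{prop:res} thus gives
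\[
	\frac1{\mu_n(\cB)}=\frac1{\mu_n(\cL)}+\cO(\eps).
\]
Since $1\leq\mu_n(\cL)\leq M$, we get $\mu_n(\cB)=\mu_n(\cL)+\cO(\eps)$ for small $\eps$, uniformly in $n$. For $n=2j$, by Proposition~\ref{prop:eff}, this reads
\begin{equation}\label{eq:levels}
	\mu_{2j}(\cE^2)=\eps^{-2}E^2+\mu_j(\cL_e)+\cO(\eps).
\end{equation}
If $j\leq J$, then $\mu_j(\cL_e)<0$. So for small $\eps$ the operator $\cE^2$ has at least $2j$ eigenvalues below $\eps^{-2}E^2$, which is the bottom of its essential spectrum by \eqref{eq:ess}.

The antiunitary map $u\mapsto\sigma_3\overline u$ preserves $\dom\cE$ and anticommutes with $\cE$. Hence opposite eigenvalues of $\cE$ have the same multiplicity. Zero is not an eigenvalue, because $\cB\geq1$ gives $\cE^2\geq\eps^{-2}E^2-K^2>0$. Therefore $\cD_\Gamma(\eps)$ has at least $j$ positive discrete eigenvalues, and
\[
	\lambda_j(\cD_\Gamma(\eps))=\sqrt{\mu_{2j}(\cE^2)}=\frac E\eps+\frac{\eps}{2E}\,\mu_j(\cL_e)+\cO(\eps^2).
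\]
By Proposition~\ref{prop:trans}\,\eqref{it:alpha}, $E=\frac\pi4+\cO(\eps)$, and \eqref{eq:main} follows.\qed

\begin{rem}
Up to \eqref{eq:levels}, the mass affects the constants only when $\alpha(m\eps)$ is replaced by $\frac2\pi$. One may instead keep $\alpha(m\eps)\in(0,1]$ in the definition of $\cL$. Proposition~\ref{prop:eff} then holds with $\frac12\alpha(m\eps)$ in place of $\frac1\pi$, with uniform bounds, and the same proof gives
\[
	\mu_{2j}(\cD_\Gamma(\eps)^2)=\frac{E_1(m\eps)^2}{\eps^2}+\mu_j\Big(-\frac{d^2}{ds^2}-\frac{\alpha(m\eps)^2}{4}\kappa^2\Big)+\cO(\eps),
\]
uniformly in $m\geq0$. As $\rho\to\infty$ we have $k_1(\rho)\to\frac\pi2$, so $\alpha(\rho)\to1$. The potential thus passes from $-\kappa^2/\pi^2$ to the Dirichlet potential $-\kappa^2/4$ as $m\eps$ goes from $0$ to $\infty$. Such joint limits in $\eps$ and $m$ are raised as a question in \cite[\S1.3]{BBKO}.
\end{rem}

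\end{document}
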